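\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Unique continuation for the Dunkl Laplacian]
{Strong unique continuation for the Dunkl Laplacian with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a solution of $|\Delta_ku|\leq V|u|$ which vanishes to
infinite order along one orbit of the reflection group is identically
zero. The root system and the nonnegative multiplicity are arbitrary,
and $V$ may lie in any member of a scale of critical Lebesgue spaces
joining $L^{N/2}(dx)$ to $L^{\mathbf N/2}(dw)$. A single point can replace
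its orbit precisely when that orbit has at most two elements. Otherwise
some smooth compactly supported potential has an eigenfunction vanishing
near the point. We also treat the Dunkl heat operator. The proofs combine
a Carleman inequality, derived from the endpoint Strichartz estimate for
the Dunkl harmonic oscillator, with a finite system indexed by the group.
\end{abstract}

\maketitle

\section{Introduction}

Unique continuation for Schr\"odinger operators with nonanalytic
potentials goes back to Carleman \cite{Carleman}. Jerison and Kenig
\cite{JK} obtained the optimal result in the Lebesgue scale: if
$N\geq3$ and
\[
    |\Delta u|\leq V|u|,\qquad V\in L^{N/2}_{\loc}(\Omega),
\]
in a connected open set $\Omega\subset\R^N$, then $u$ cannot vanish to
infinite order at a point unless $u=0$. Parabolic counterparts were
later proved by Escauriaza \cite{E}, Escauriaza and Vega \cite{EV}, and
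Koch and Tataru \cite{KochT}. In this paper we determine what becomes of
the Jerison--Kenig theorem when $\Delta$ is replaced by the Dunkl
Laplacian. Two new features have to be taken into account: the
coefficients of this operator are singular along hyperplanes, and the
operator is not local.

Fix a finite reduced root system $R\subset\R^N$ with $|\alpha|^2=2$ for
$\alpha\in R$, and a positive subsystem $R^+$. We allow $R$ to be empty
and do not require it to span $\R^N$. The reflections
$\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite group
$G$. Let $k\geq0$ be a $G$-invariant function on $R$. The Dunkl Laplacian
\cite{Dunkl} is
\[
    \Delta_kf(x)=\Delta f(x)+2\sum_{\alpha\in R^+}k(\alpha)
    \left(\frac{\partial_\alpha f(x)}{\langle\alpha,x\rangle}
    -\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}\right).
\]
Roots of multiplicity zero play no role here, and the other roots form
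a root system. We therefore discard the former and \emph{assume that
$k(\alpha)>0$ for all $\alpha\in R$}. The operator $\Delta_k$ is
symmetric with respect to $dw=w\,dx$, where
\[
    w(x)=\prod_{\alpha\in R^+}|\langle\alpha,x\rangle|^{2k(\alpha)}.
\]

Put $\gamma=\sum_{\alpha\in R^+}k(\alpha)$. For $0\leq\theta\leq1$, the
measure $w^\theta dx$ is homogeneous of degree
\[
    N_\theta=N+2\theta\gamma,
\]
and we write $\mathbf N=N_1$. A pair $(\theta,r)$ will be called
\emph{admissible} if
\[
    0\leq\theta\leq1,\qquad 1<r<\infty,\qquad r\geq N_\theta/2.
\]
Solutions are taken in the local energy space $W_{\loc}(\Omega)$, and
equations are understood weakly; see Section~\ref{sec:pre}. We say that
$u$ \emph{vanishes to infinite order} at $x_0$ if
\[
    \int_{B(x_0,\rho)}|u|^2\,dw=O(\rho^m)
    \quad\text{as }\rho\to0^+,\text{ for every }m.
\]
The Jerison--Kenig theorem takes the following form.

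\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be open, connected, and $G$-invariant. Let
$(\theta,r)$ be admissible and let
$0\leq V\in L^r_{\loc}(\Omega,w^\theta dx)$. Suppose that
$u\in W_{\loc}(\Omega)$ satisfies
\begin{equation}\label{eq:elliptic}
    |\Delta_ku|\leq V|u|\quad\text{almost everywhere in }\Omega.
\end{equation}
If, for some $x_0\in\Omega$, the function $u$ vanishes to infinite order
at every point of the orbit $Gx_0$, then $u=0$ in $\Omega$.

If $N_\theta>2$, this assertion is false for every
$1\leq r<N_\theta/2$.
\end{theorem}

For $N\geq3$, the two ends of the scale are the unweighted space
$L^{N/2}_{\loc}(dx)$ and the space $L^{\mathbf N/2}_{\loc}(dw)$. The next
theorem describes exactly when the hypothesis at the other points of the
orbit can be omitted.

\begin{theorem}\label{thm:point}
Let $x_0\in\R^N$.
\begin{enumerate}[\rm(i)]
\item If $Gx_0$ has at most two elements, then in
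Theorem~\ref{thm:main} it is enough that $u$ vanish to infinite order at
$x_0$.
\item If $Gx_0$ has at least three elements, then there are a real
potential $V\in C_c^\infty(\R^N)$ and a real Schwartz function $u\neq0$
such that
\[
    (-\Delta_k+V)u=-u
    \qquad\text{and}\qquad u=0\text{ in a neighborhood of }x_0.
\]
\end{enumerate}
\end{theorem}

In particular, unique continuation from an arbitrary open set holds for
all bounded potentials if and only if $G$ has at most two elements.

We obtain Theorem~\ref{thm:main} as the stationary case of a parabolic
result. A function $u(x,t)$, $t>0$, is said to vanish to infinite order
at $(x_0,0)$ if
$\int_0^{\rho^2}\int_{B(x_0,\rho)}|u|^2\,dw\,dt=O(\rho^m)$ for every $m$.

\begin{theorem}\label{thm:heat}
Let $\Omega$ and $(\theta,r)$ be as in Theorem~\ref{thm:main}, let
$T>0$, and let $0\leq V\in C([0,T];L^r_{\loc}(\Omega,w^\theta dx))$.
Suppose that
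\[
    u\in L^2((0,T);W_{\loc}(\Omega))\cap C([0,T);L^2_{\loc}(\Omega,dw))
\]
satisfies
\begin{equation}\label{eq:parabolic}
    |\partial_tu+\Delta_ku|\leq V|u|
    \quad\text{almost everywhere in }\Omega\times(0,T).
\end{equation}
If, for some $x_0\in\Omega$, the function $u$ vanishes to infinite order
at $(gx_0,0)$ for every $g\in G$, then $u(\cdot,0)=0$ in $\Omega$.
\end{theorem}

For an empty root system, Theorems~\ref{thm:main} and~\ref{thm:heat}
belong to the classical theory recalled above. We know of no earlier
strong unique continuation theorem for $\Delta_k$ with potentials in a
critical Lebesgue space. The closest result in the Dunkl setting is the
uniform resolvent estimate of Gao, Song, and Zhang \cite{GSZ}, which
concerns the spaces $L^p(dw)$ and involves no Carleman weight. The unique
continuation inequalities of Zhao, Xu, and Duan \cite{ZXD} address a
different question, for the time-dependent Dunkl--Schr\"odinger equation.

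The case $\theta=0$ also has a consequence for a purely differential
operator. If $u$ is $G$-invariant and $\psi=w^{1/2}u$, then, in an open
Weyl chamber,
\[
    -w^{1/2}\Delta_ku=-\Delta\psi
    +\sum_{\alpha\in R^+}
    \frac{2k(\alpha)(k(\alpha)-1)}{\langle\alpha,x\rangle^2}\,\psi.
\]
This is the Calogero--Moser operator. For $N\geq3$,
Theorem~\ref{thm:main} gives strong unique continuation for its
perturbations by potentials in $L^{N/2}_{\loc}(dx)$, for wave functions
$\psi$ of this form, at every point of the \emph{closed} chamber. On a
wall with $k(\alpha)\neq1$ the Calogero--Moser potential is not even
locally integrable, so \cite{JK} does not apply there.

Our argument rests on the Carleman inequality
\[
    \bigl\|t^{-a}e^{-|x|^2/8t}u\bigr\|_{L^2(dt;X^q)}
    \leq C
    \bigl\|t^{-a}e^{-|x|^2/8t}(\partial_t+\Delta_k)u\bigr\|_{L^2(dt;X^p)},
\]
where $X^p$ and $X^q$ are weighted Lebesgue spaces with $1/p-1/q=1/r$.
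The weight, and the passage to the harmonic oscillator by self-similar
variables, are those of \cite{E,EV}; see also \cite{KochT,JLR}. We invert
the resulting parabolic operator by averaging Duhamel integrals for the
Schr\"odinger group of the oscillator, and estimate these by the theorem
of Keel and Tao \cite{KT}. Only the size of the Dunkl kernel enters. For
$\theta=1$ its boundedness suffices, whereas for $\theta<1$ we use a
recent bound of Chang, Li, Wen, and Wu \cite{CLWW}. At a point other than
the origin, we collect the functions $u\circ g$, $g\in G$, into one
vector, a device also used in \cite{RdJ,CLWW,DL}. This vector solves a
system whose principal part is the Dunkl Laplacian of the stabilizer of
the point. The off-diagonal terms of the system lead to
Theorem~\ref{thm:point}.

Section~\ref{sec:pre} recalls the results that we use. The estimates for
the oscillator are derived in Section~\ref{sec:osc}, and the Carleman
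inequality in Section~\ref{sec:carleman}. Section~\ref{sec:local} deals
with solutions near an orbit. Theorems~\ref{thm:main} and~\ref{thm:heat}
are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:point} in
Section~\ref{sec:point}.

\section{Preliminaries}\label{sec:pre}

An admissible pair $(\theta,r)$ is fixed from now on. Up to the end of
Section~\ref{sec:carleman}, constants depend only on $R$, $k$, $N$,
$\theta$, and $r$, unless stated otherwise. We write $\|\cdot\|_2$ and
$\langle\cdot,\cdot\rangle_w$ for the norm and inner product of
$L^2(dw)$, and $\mathcal O(B)=\bigcup_{g\in G}gB$. A point is regular if
it lies on none of the hyperplanes $\alpha^\perp$.

\subsection{The energy space}

The operator $\Delta_k$ preserves $C^\infty(\R^N)$, commutes with $G$,
and is homogeneous of degree $-2$. For $f,h\in C_c^\infty(\R^N)$,
integration by parts shows that $-\langle\Delta_kf,h\rangle_w$ equals
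\[
    \mathcal E(f,h)=\int\nabla f\cdot\nabla\bar h\,dw
    +\sum_{\alpha\in R^+}k(\alpha)\int
    \frac{(f-f\circ\sigma_\alpha)(\bar h-\bar h\circ\sigma_\alpha)}
         {\langle\alpha,x\rangle^2}\,dw.
\]
Let $W\subset L^2(dw)$ be the completion of $C_c^\infty(\R^N)$ in the
norm $(\mathcal E(f,f)+\|f\|_2^2)^{1/2}$. Every $f\in W$ has a gradient
$\nabla f\in L^2(dw)$, which is its weak gradient on the set of regular
points. Composition with $g\in G$ and multiplication by a test function
are bounded operations on $W$.

For a $G$-invariant open set $\Omega$, the space $W_{\loc}(\Omega)$
consists of the functions $u$ such that $\phi u\in W$ for all
$\phi\in C_c^\infty(\Omega)$. The space $L^2((0,T);W_{\loc}(\Omega))$ is
defined in the same way. For locally integrable $u$ and $F$, the equation
$(\partial_t+\Delta_k)u=F$ means that
\[
    \iint u\,(-\partial_t+\Delta_k)\phi\,dw\,dt=\iint F\phi\,dw\,dt,
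    \qquad\phi\in C_c^\infty(\Omega\times(0,T)).
\]
The inequality \eqref{eq:parabolic} means that this holds with some $F$
satisfying $|F|\leq V|u|$. The stationary notions are analogous.

If $\chi$ is smooth and $G$-invariant, then
\begin{equation}\label{eq:product}
    \Delta_k(\chi u)=\chi\Delta_ku+2\nabla\chi\cdot\nabla u+u\Delta_k\chi.
\end{equation}
This is immediate for smooth $u$, and it extends by approximation, in the
weak sense, to $W_{\loc}$ and to $L^2((0,T);W_{\loc})$.

\subsection{Weighted Lebesgue spaces}

For $1\leq\ell\leq\infty$, let $X^\ell$ be the space with norm
\[
    \|f\|_{X^\ell}=\|w^{(1-\theta)/2}f\|_{L^\ell(w^\theta dx)}.
\]
Then $X^2=L^2(dw)$, and $X^\ell$ is isometric to an ordinary $L^\ell$
space. Set
\[
    p=\frac{2r}{r+1},\qquad q=\frac{2r}{r-1}.
\]
The spaces $X^p$ and $X^q$ are dual under $\langle\cdot,\cdot\rangle_w$.
By H\"older's inequality and a change of variables,
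\begin{equation}\label{eq:holder}
    \|Vf\|_{X^p}\leq\|V\|_{L^r(w^\theta dx)}\|f\|_{X^q},
\end{equation}
\begin{equation}\label{eq:scaling}
    \|f(\delta\,\cdot)\|_{X^\ell}
    =\delta^{-(1-\theta)\gamma-N_\theta/\ell}\|f\|_{X^\ell},
    \qquad\delta>0.
\end{equation}
For functions supported in a bounded set $B$ we also have
\begin{equation}\label{eq:nested}
    \|f\|_{X^p}\leq C_B\|f\|_2,\qquad \|f\|_2\leq C_B\|f\|_{X^q}.
\end{equation}

\subsection{The Dunkl kernel}

The Dunkl kernel $E$ is an entire function on
$\mathbb C^N\times\mathbb C^N$ with $E(zx,y)=E(x,zy)$ for
$z\in\mathbb C$. By \cite{R99}, $|E(ix,y)|\leq1$ for $x,y\in\R^N$. The
following bound is needed only when $\theta<1$. For a fixed regular $\xi$
it is due to Langen \cite{Langen}.

\begin{theorem}[{\cite[Proposition~1.2]{CLWW}}]\label{thm:kernel}
There is a constant $C$ such that, for all regular unit vectors $\xi$ and
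all $y\in\R^N$,
\[
    |E(i\xi,y)|\leq Cw(\xi)^{-1/2}
    \prod_{\alpha\in R^+}(1+|\langle\alpha,y\rangle|)^{-k(\alpha)}.
\]
\end{theorem}

By homogeneity, $|E(ix,y)|\leq C(w(x)w(y))^{-1/2}$ for all regular $x$
and $y$. Taking a geometric mean of the two bounds gives
\begin{equation}\label{eq:kernel}
    |E(ix,y)|\leq C\bigl(w(x)w(y)\bigr)^{-(1-\theta)/2}.
\end{equation}

\subsection{The harmonic oscillator}

We take the following facts about $H=-\Delta_k+|x|^2$ from \cite{R98}.
There is an orthonormal basis of $L^2(dw)$ consisting of functions
$h_\nu$, $\nu\in\{0,1,\ldots\}^N$, with
\[
    Hh_\nu=(\mathbf N+2|\nu|)h_\nu.
\]
Their linear span is the space of polynomials multiplied by
$e^{-|x|^2/2}$. We denote the associated self-adjoint operator again by
$H$. In particular,
\begin{equation}\label{eq:period}
    e^{-i\pi H}=e^{-i\pi\mathbf N}I.
\end{equation}
By the Mehler formula, for $\operatorname{Re}z>0$ the kernel of $e^{-zH}$
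with respect to $dw$ is
\begin{equation}\label{eq:mehler}
    c_k(\sinh2z)^{-\mathbf N/2}
    \exp\Bigl(-\tfrac12(|x|^2+|y|^2)\coth2z\Bigr)
    E\Bigl(\frac{x}{\sinh2z},y\Bigr),
\end{equation}
where $c_k$ is a positive constant.

\subsection{Two general estimates}

We use the endpoint case of the Keel--Tao theorem.

\begin{theorem}[{\cite[Theorem~1.2]{KT}}]\label{thm:KT}
Let $\mathcal U(t)$, $t\in\R$, be uniformly bounded operators from a
Hilbert space into $L^2(\mu)$ such that
\[
    \|\mathcal U(t)\mathcal U(s)^*f\|_{L^\infty(\mu)}
    \leq C|t-s|^{-r}\|f\|_{L^1(\mu)},
\]
where $r>1$. Then $h\mapsto\mathcal U(\cdot)h$ is bounded from the
Hilbert space into $L^2(\R;L^q(\mu))$, and
\[
    \Bigl\|\int_{s<t}\mathcal U(t)\mathcal U(s)^*F(s)\,ds
    \Bigr\|_{L^2(dt;L^q(\mu))}
    \leq C'\|F\|_{L^2(\R;L^p(\mu))}.
\]
\end{theorem}

We also need the boundedness of the Hilbert transform on
$L^2(\R;L^p(\mu))$ for $1<p<\infty$; see \cite{BCP}.

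\section{Estimates for the harmonic oscillator}\label{sec:osc}

Let $\mathcal F=L^2(\R;X^2)\cap L^2(\R;X^p)$. For $\lambda\in\R$ and
$f\in\mathcal F$, put
\[
    S_\pm^\lambda f(s)=\int_0^\pi e^{\mp it(H-\lambda)}f(s-t)\,dt.
\]

\begin{lemma}\label{lem:window}
There is a constant $C$, independent of $\lambda$, such that
\[
    \|S_\pm^\lambda f\|_{L^2(\R;X^q)}\leq C\|f\|_{L^2(\R;X^p)},
    \qquad f\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Let $0<|t|\leq\pi/4$. Letting $z\to it$ in \eqref{eq:mehler}, we see that
$e^{-itH}$ acts on bounded, compactly supported functions by a kernel of
modulus
\[
    c_k|\sin2t|^{-\mathbf N/2}\,|E(-ix/\sin2t,y)|.
\]
Since $w$ is homogeneous of degree $2\gamma$, by \eqref{eq:kernel} this is
at most
\[
    C|t|^{-\mathbf N/2+(1-\theta)\gamma}
    \bigl(w(x)w(y)\bigr)^{-(1-\theta)/2}.
\]
Now $\mathbf N/2-(1-\theta)\gamma=N_\theta/2\leq r$ and $|t|<1$. Hence
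\[
    \|e^{-itH}h\|_{X^\infty}\leq C|t|^{-r}\|h\|_{X^1},
    \qquad 0<|t|\leq\pi/4.
\]
Thus, for any interval $I$ of length $\pi/4$, Theorem~\ref{thm:KT}
applies to $\mu=w^\theta dx$ and
$\mathcal U(t)=\mathbf 1_I(t)w^{(1-\theta)/2}e^{-itH}$.

For $j\in\mathbb Z$, let $J_j=[\pi(j-1),\pi(j+1)]$ and
\[
    D_j(s)=\int_{\pi(j-1)}^se^{-i(s-\sigma)H}f(\sigma)\,d\sigma,
    \qquad s\in J_j.
\]
Divide $J_j$ into eight intervals of length $\pi/4$. The part of $D_j$ in
which $s$ and $\sigma$ lie in the same interval is controlled by the
second assertion of Theorem~\ref{thm:KT}. Each of the other parts factors
through $L^2(dw)$ and is controlled by the first assertion and its dual.
Therefore
\[
    \|D_j\|_{L^2(J_j;X^q)}\leq C\|f\|_{L^2(J_j;X^p)}.
\]
For $\pi j\leq s\leq\pi(j+1)$, the identity \eqref{eq:period} gives
\[
    S_+^0f(s)=D_j(s)-e^{-i\pi\mathbf N}D_j(s-\pi).
\]
Summing the squares of the norms over $j$ proves the estimate for
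$S_+^0$. The operator $S_+^\lambda$ is obtained from $S_+^0$ by
conjugation with the unimodular factor $e^{i\lambda s}$. Finally,
$S_-^\lambda f=\overline{S_+^\lambda\bar f}$.
\end{proof}

\begin{corollary}\label{cor:sobolev}
If $v\in W$ is supported in a ball $B$, then
\begin{equation}\label{eq:sobolev}
    \|v\|_{X^q}^2\leq C_B\bigl(\mathcal E(v,v)+\|v\|_2^2\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Take $\lambda=\mathbf N-1\geq0$, so that the spectrum of $H-\lambda$
consists of positive odd integers. Let $h$ be bounded with compact
support, and put $f(s)=\mathbf 1_{[0,2\pi]}(s)h$. Then
$S_+^\lambda f(s)=-2i(H-\lambda)^{-1}h$ for $\pi\leq s\leq2\pi$. By
Lemma~\ref{lem:window},
\[
    \|(H-\lambda)^{-1/2}h\|_2^2
    =\langle(H-\lambda)^{-1}h,h\rangle_w\leq C\|h\|_{X^p}^2.
\]
By duality, for $v\in C_c^\infty(\R^N)$,
\[
    \|v\|_{X^q}^2\leq C\langle(H-\lambda)v,v\rangle_w
    \leq C\bigl(\mathcal E(v,v)+\bigl\||x|v\bigr\|_2^2\bigr).
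\]
The assertion follows by approximation.
\end{proof}

We now pass from the Schr\"odinger group to the parabolic operator
$\partial_s+H-\lambda$. Suppose that $\lambda-\mathbf N$ is an odd
integer. Using the Fourier transform in $s$, define $K_\lambda$ on
$L^2(\R;X^2)$ by
\[
    \widehat{K_\lambda f}(\tau)=(H-\lambda+i\tau)^{-1}\widehat f(\tau).
\]

\begin{proposition}\label{prop:inverse}
There is a constant $C$ such that, whenever $\lambda-\mathbf N$ is an odd
integer,
\[
    \|K_\lambda f\|_{L^2(\R;X^q)}\leq C\|f\|_{L^2(\R;X^p)},
    \qquad f\in\mathcal F.
\]
\end{proposition}

\begin{proof}
Let $A_\pm$ be the Fourier multiplier with operator-valued symbol
\[
    \int_0^\pi e^{\mp it(H-\lambda)}e^{-t|\tau|}\,dt.
\]
Since $e^{-t|\tau|}=\pi^{-1}\int_\R e^{-it\xi\tau}(1+\xi^2)^{-1}d\xi$, we
have
\[
    A_\pm f(s)=\int_\R\left(\int_0^\pi
    e^{\mp it(H-\lambda)}f(s-t\xi)\,dt\right)\frac{d\xi}{\pi(1+\xi^2)}.
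\]
For $\xi\neq0$, the inner integral equals $(S_\pm^\lambda f_\xi)(s/\xi)$,
where $f_\xi(s)=f(\xi s)$. By Lemma~\ref{lem:window}, its norm in
$L^2(\R;X^q)$ is at most
\[
    C|\xi|^{1/2}\|f_\xi\|_{L^2(\R;X^p)}=C\|f\|_{L^2(\R;X^p)}.
\]
Minkowski's inequality gives the same bound for $A_\pm f$.

Every eigenvalue $n$ of $H-\lambda$ is an odd integer, and hence
\[
    \int_0^\pi e^{\mp itn-t|\tau|}\,dt
    =\frac{1+e^{-\pi|\tau|}}{|\tau|\pm in}.
\]
On the other hand, $(n+i\tau)^{-1}$ equals $i(|\tau|+in)^{-1}$ for
$\tau<0$ and $-i(|\tau|-in)^{-1}$ for $\tau>0$. Consequently,
\[
    K_\lambda=i\,(A_+\Pi_--A_-\Pi_+)M,
\]
where $\Pi_\pm$ and $M$ are the scalar Fourier multipliers with symbols
$\mathbf 1_{\{\pm\tau>0\}}$ and $(1+e^{-\pi|\tau|})^{-1}$. The operators
$\Pi_\pm$ are bounded on $L^2(\R;X^p)$ because the Hilbert transform is.
The symbol of $I-M$ is $(1+e^{\pi|\tau|})^{-1}\in H^1(\R)$, so $I-M$ is
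convolution with an integrable function. Thus $\Pi_\pm M$ preserve
$\mathcal F$ and are bounded on $L^2(\R;X^p)$. This proves the
proposition.
\end{proof}

\section{A Carleman inequality}\label{sec:carleman}

Put
\[
    \omega_a(x,t)=t^{-a}e^{-|x|^2/8t},\qquad
    a_0=\frac34+\frac{(1-\theta)\gamma}2+\frac{N_\theta}{2q}.
\]

\begin{theorem}\label{thm:carleman}
Let $u\in L^2(dw\,dt)$ have compact support in $\R^N\times(0,1)$, and
suppose that $(\partial_t+\Delta_k)u=F\in L^2(dt;X^p)$. Then, for
$a=a_0+m/2$, $m=0,1,2,\ldots$,
\begin{equation}\label{eq:carleman}
    \|\omega_au\|_{L^2(dt;X^q)}\leq C\|\omega_aF\|_{L^2(dt;X^p)},
\end{equation}
with $C$ independent of $u$ and $m$.
\end{theorem}

\begin{proof}
Introduce the variables $(y,s)$ by $t=e^{-4s}$ and $x=2\sqrt t\,y$, so
that $|x|^2/8t=|y|^2/2$. For smooth $u$,
\[
    4t(\partial_t+\Delta_{k,x})u
    =(-\partial_s-2y\cdot\nabla_y+\Delta_{k,y})u.
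\]
Since $\Delta_ke^{|y|^2/2}=(\mathbf N+|y|^2)e^{|y|^2/2}$, the product rule
\eqref{eq:product} gives
\[
    e^{-|y|^2/2}(\Delta_k-2y\cdot\nabla)e^{|y|^2/2}=-(H-\mathbf N).
\]
Set $\lambda=\mathbf N+2m+1$ and
\[
    v=t^{-(2m+1)/4}e^{-|y|^2/2}u,\qquad
    f=-4t\cdot t^{-(2m+1)/4}e^{-|y|^2/2}F.
\]
The preceding identities show that
\begin{equation}\label{eq:conjugated}
    (\partial_s+H-\lambda)v=f.
\end{equation}
They are identities between operators on smooth functions, and the change
of variables preserves test functions. By transposition,
\eqref{eq:conjugated} therefore holds weakly for every $u$ as in the
theorem.

Extend $K_\lambda$ by continuity to a map from $L^2(\R;X^p)$ into
$L^2(\R;X^q)$. We claim that $v=K_\lambda f$. As $v$ and $f$ have compact
support, we may test \eqref{eq:conjugated} against
$e^{-i\tau s}\overline{h_\nu(y)}$. This gives
\[
    (\mathbf N+2|\nu|-\lambda+i\tau)\,
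    \widehat{\langle v,h_\nu\rangle_w}(\tau)
    =\widehat{\langle f,h_\nu\rangle_w}(\tau).
\]
The same relation holds with $K_\lambda f$ in place of $v$. Indeed, for
$f\in\mathcal F$ it is the definition of $K_\lambda$, and it passes to the
limit because $h_\nu\in X^p\cap X^q$. Hence, for almost every $s$, the
function $d=v(s)-K_\lambda f(s)\in X^2+X^q$ is orthogonal to all the
$h_\nu$. This means that all polynomial moments of $d\,e^{-|y|^2/2}w$
vanish. The Fourier transform of that function is entire, so $d=0$. The
claim follows, and Proposition~\ref{prop:inverse} yields
\[
    \|v\|_{L^2(\R;X^q)}\leq C\|f\|_{L^2(\R;X^p)}.
\]

It remains to return to the variables $(x,t)$. By \eqref{eq:scaling} and
$|ds|=dt/4t$, the two norms above are equal, up to factors independent of
$m$, to
\[
    \|\omega_au\|_{L^2(dt;X^q)}\qquad\text{and}\qquad
    \|t^{1-N_\theta/(2r)}\omega_aF\|_{L^2(dt;X^p)}.
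\]
Since $N_\theta\leq2r$ and $t<1$ on the support of $F$, we obtain
\eqref{eq:carleman}.
\end{proof}

\section{Solutions near an orbit}\label{sec:local}

\subsection{A system indexed by the group}

Fix $x_0\in\Omega$ and put
\[
    R_0=\{\alpha\in R:\langle\alpha,x_0\rangle=0\},\qquad
    R_1^+=R^+\setminus R_0.
\]
The objects associated with the root system $R_0$ and the restriction of
$k$ to it are denoted by $G_0$, $w_0$, $\Delta_0$, $\mathcal E_0$, $W_0$,
and $X_0^\ell$. The pair $(\theta,r)$ is admissible for $R_0$ as well.
Translation by $x_0$ preserves $w_0$ and commutes with $G_0$ and
$\Delta_0$. Hence the results of Sections~\ref{sec:osc}
and~\ref{sec:carleman} hold for $R_0$ with the origin moved to $x_0$.

Let $B$ be a ball centered at $x_0$ whose closure lies in $\Omega$ and
meets no hyperplane $\alpha^\perp$, $\alpha\in R_1^+$. The function
$w_1=w/w_0$ is smooth, positive, and $G_0$-invariant near $\overline B$.
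Put
\[
    c_\alpha(x)=\frac{2k(\alpha)}{\langle\alpha,x\rangle^2}
    \quad(\alpha\in R_1^+),\qquad
    b=w_1^{-1/2}\Delta_0w_1^{1/2}+\sum_{\alpha\in R_1^+}c_\alpha.
\]
These functions are bounded on $B$. For smooth $u$, the definition of
$\Delta_k$ gives, on $B$,
\begin{equation}\label{eq:split}
    \Delta_ku=Lu+\sum_{\alpha\in R_1^+}c_\alpha\,u\circ\sigma_\alpha,
    \qquad
    Lu=\Delta_0u+\frac{\nabla w_1}{w_1}\cdot\nabla u
    -\sum_{\alpha\in R_1^+}c_\alpha u.
\end{equation}
Note that $Lu$ involves only the restriction of $u$ to $B$.

\begin{lemma}\label{lem:system}
Let $u\in L^2((0,T);W_{\loc}(\Omega))$ satisfy
$(\partial_t+\Delta_k)u=F$. For $g\in G$, put $U_g=w_1^{1/2}\,u\circ g$ on
$B\times(0,T)$. Then $U_g\in L^2((0,T);W_{0,\loc}(B))$ and
\begin{equation}\label{eq:system}
    (\partial_t+\Delta_0)U_g
    =w_1^{1/2}\,F\circ g+bU_g
    -\sum_{\alpha\in R_1^+}c_\alpha U_{g\sigma_\alpha}
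\end{equation}
in the weak sense with respect to $dw_0\,dt$.
\end{lemma}

\begin{proof}
The ball $B$ is $G_0$-invariant, and $w$ and $w_0$ are comparable on it.
Hence the norm of $W$ dominates that of $W_0$ on functions supported in
$B$. This gives the first assertion.

Since $\Delta_k$ commutes with $G$, it is enough to prove
\eqref{eq:system} when $g$ is the identity. For smooth $u$, the product
rule \eqref{eq:product} for $R_0$ gives
\[
    \Delta_0(w_1^{1/2}u)=w_1^{1/2}(Lu+bu).
\]
Together with \eqref{eq:split}, this is \eqref{eq:system}. The general
case follows by transposition, since $\phi\mapsto w_1^{-1/2}\phi$
preserves test functions on $B\times(0,T)$.
\end{proof}

\subsection{Local decay}

\begin{proposition}\label{prop:local}
Let $u$ and $V$ be as in Theorem~\ref{thm:heat}, with no vanishing
assumed. For every $x_0\in\Omega$ there is $\rho=\rho(x_0)>0$ with the
following property. If $u$ vanishes to infinite order at $(gx_0,0)$ for
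all $g\in G$, then there are $C,c>0$ such that, for all small $t>0$,
\begin{equation}\label{eq:decay}
    \int_0^t\int_{\mathcal O(B(x_0,\rho/4))}|u|^2\,dw\,dt'
    \leq Ce^{-c/t}.
\end{equation}
The radii $\rho(x_0)$ can be chosen bounded away from zero on every
compact set of regular points of $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $T\leq1$. By \eqref{eq:parabolic} and
Lemma~\ref{lem:system},
\begin{equation}\label{eq:system-inequality}
    |(\partial_t+\Delta_0)U_g|\leq\widetilde V\sum_{h\in G}|U_h|,
    \qquad
    \widetilde V=|b|+\sum_{\alpha\in R_1^+}c_\alpha+\sum_{h\in G}V\circ h.
\end{equation}
The family $\{\widetilde V(\cdot,t):0\leq t\leq T\}$ is compact in
$L^r(B,w_0^\theta dx)$. Let $C_0$ be the constant in \eqref{eq:carleman}
for $R_0$. We can choose $\rho$ so that $\overline{B(x_0,\rho)}\subset B$
and
\begin{equation}\label{eq:small}
    C_0|G|\sup_{0\leq t\leq T}
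    \|\widetilde V(\cdot,t)\|_{L^r(B(x_0,\rho),w_0^\theta dx)}\leq\tfrac12.
\end{equation}
For regular $x_0$ the root system $R_0$ is empty, and neither $C_0$ nor
$\widetilde V$ depends on $x_0$. Uniform integrability then allows one
$\rho$ to be chosen for all $x_0$ in a compact set of regular points.

Move the origin to $x_0$. Let $\chi\in C_c^\infty(B(0,\rho))$ be radial
and equal to $1$ on $B(0,\rho/2)$. Let $\psi$ and $\eta$ be smooth
functions of $t$ with values in $[0,1]$ such that $\psi=1$ for
$t\leq T/2$, $\psi=0$ for $t\geq3T/4$, $\eta=0$ for $t\leq1$, and
$\eta=1$ for $t\geq2$. For small $\delta>0$ put
$\eta_\delta(t)=\eta(t/\delta)$ and $Z_g=\chi\psi\eta_\delta U_g$. By
\eqref{eq:product},
\[
    (\partial_t+\Delta_0)Z_g
    =\chi\psi\eta_\delta(\partial_t+\Delta_0)U_g
    +\eta_\delta'\chi U_g+\eta_\delta Y_g,
\]
where
\[
    Y_g=\psi'\chi U_g
    +\psi\,(2\nabla\chi\cdot\nabla U_g+U_g\Delta_0\chi)\in L^2(dw_0\,dt).
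\]
The function $Y_g$ vanishes unless $|x|\geq\rho/2$ or $t\geq T/2$. Put
$t_a=\rho^2/(32a)$. The maximum of $t^{-a}e^{-\rho^2/32t}$ over $t>0$ is
$t_a^{-a}e^{-a}$, which exceeds $(2/T)^a$ for large $a$. Thus, for such
$a$, we have $\omega_a\leq t_a^{-a}e^{-a}$ on the support of $Y_g$.

By Corollary~\ref{cor:sobolev}, $\omega_aZ_g\in L^2(dt;X_0^q)$. Apply
Theorem~\ref{thm:carleman}, for $R_0$, to each $Z_g$ and sum over $g$. By
\eqref{eq:holder}, \eqref{eq:system-inequality}, and \eqref{eq:small}, the
terms containing $\widetilde V$ are absorbed into the left-hand side.
Using \eqref{eq:nested}, we obtain
\begin{equation}\label{eq:absorbed}
    \sum_{g\in G}\|\omega_aZ_g\|_{L^2(dw_0\,dt)}
    \leq C\sum_{g\in G}\|\omega_a\eta_\delta'\chi U_g\|_{L^2(dw_0\,dt)}
    +Ct_a^{-a}e^{-a}.
\end{equation}
Here $C$ may depend on $u$, $\rho$, and $T$, but not on $a$ or $\delta$.

Keep $a$ fixed. The function $\eta_\delta'$ is supported in
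$[\delta,2\delta]$. Separating the regions $|x|\leq\delta^{1/4}$ and
$|x|>\delta^{1/4}$, we find that
\[
    \|\omega_a\eta_\delta'\chi U_g\|_{L^2(dw_0\,dt)}
    \leq C\delta^{-a-1}\Bigl(
    \|U_g\|_{L^2(B(0,\delta^{1/4})\times(0,\delta^{1/2}),\,dw_0\,dt)}
    +e^{-\delta^{-1/2}/16}\Bigr).
\]
This tends to zero with $\delta$, because $u$ vanishes to infinite order
at $(gx_0,0)$. By Fatou's lemma, \eqref{eq:absorbed} gives
\[
    \|\omega_aU_g\|_{L^2(B(0,\rho/2)\times(0,T/2),\,dw_0\,dt)}
    \leq Ct_a^{-a}e^{-a}.
\]
If $|x|\leq\rho/4$ and $t_a/2\leq t\leq t_a$, then
$\omega_a\geq t_a^{-a}e^{-a/2}$. Hence, for all large $a$ in the
arithmetic progression of Theorem~\ref{thm:carleman},
\[
    \int_{t_a/2}^{t_a}\int_{B(0,\rho/4)}|U_g|^2\,dw_0\,dt\leq Ce^{-a}.
\]
The intervals $[t_{a+j/2}/2,\,t_{a+j/2}]$, $j\geq0$, cover $(0,t_a]$.
Summing over $j$, we may therefore replace the lower limit $t_a/2$ by
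zero. Since $|U_g|^2w_0=|u\circ g|^2w$ and $a=\rho^2/(32t_a)$, this proves
\eqref{eq:decay}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:heat}}
\label{sec:proof}

We begin with an elementary observation. Let $\mathcal C$ be an open Weyl
chamber, with $\mathcal C=\R^N$ if $R$ is empty.

\begin{lemma}\label{lem:connected}
If $\Omega$ is open, connected, and $G$-invariant, then
$\Omega\cap\mathcal C$ is connected.
\end{lemma}

\begin{proof}
The map which sends $x$ to the unique point of
$Gx\cap\overline{\mathcal C}$ is continuous, so
$\Omega\cap\overline{\mathcal C}$ is connected. Each of its points is the
center of a ball contained in $\Omega$ whose intersection with
$\mathcal C$ is nonempty and convex. Hence any splitting of
$\Omega\cap\mathcal C$ into two disjoint nonempty open sets would extend
to such a splitting of $\Omega\cap\overline{\mathcal C}$.
\end{proof}

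\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $\mathcal Z$ be the set of $x\in\Omega\cap\mathcal C$ such that $u$
vanishes to infinite order at $(gx,0)$ for all $g\in G$. The estimate
\eqref{eq:decay} implies that $u$ vanishes to infinite order at $(x,0)$
for every $x\in\mathcal O(B(x_0,\rho/4))$. This set is open and
$G$-invariant, so it meets $\mathcal C$. Thus $\mathcal Z$ is nonempty.

Applying Proposition~\ref{prop:local} at the points of $\mathcal Z$, we
see that $\mathcal Z$ is open. It is also closed in
$\Omega\cap\mathcal C$, because the radii in that proposition are locally
bounded away from zero there. By Lemma~\ref{lem:connected},
$\mathcal Z=\Omega\cap\mathcal C$.

Consequently, \eqref{eq:decay} holds around every regular point of
$\Omega$. Divide it by $t$ and let $t\to0^+$. By continuity in time,
$u(\cdot,0)=0$ near every regular point, and hence almost everywhere in
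$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $u$ and $V$ as functions on $\Omega\times[0,1]$ which do not depend
on $t$. They satisfy the assumptions of Theorem~\ref{thm:heat}, and so
$u=0$.

For the last assertion, the standard radial example suffices. The function
$u(x)=\exp(-\log^2|x|)$, with $u(0)=0$, is smooth on $\R^N$ and vanishes
to infinite order on the orbit $\{0\}$. Moreover,
\[
    \Delta_ku
    =|x|^{-2}\bigl(4\log^2|x|-2(\mathbf N-2)\log|x|-2\bigr)u.
\]
Thus $V=|\Delta_ku|/u$ belongs to $L^r_{\loc}(w^\theta dx)$ whenever
$2r<N_\theta$.
\end{proof}

\section{Continuation from a single point}\label{sec:point}

We keep the notation of Section~\ref{sec:local}. The points
$\sigma_\alpha x_0=x_0-\langle\alpha,x_0\rangle\alpha$, $\alpha\in R_1^+$,
are distinct from each other and from $x_0$. If $R_1^+$ is empty, then
$Gx_0=\{x_0\}$. If $R_1^+=\{\beta\}$, then $G_0$ preserves $\beta^\perp$
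and so commutes with $\sigma_\beta$, whence
$Gx_0=\{x_0,\sigma_\beta x_0\}$. It follows that
\begin{equation}\label{eq:count}
    |Gx_0|\leq2\quad\Longleftrightarrow\quad|R_1^+|\leq1.
\end{equation}

\subsection{Transfer of vanishing along the orbit}

\begin{lemma}\label{lem:forcing}
Let $u\in W_{\loc}(\Omega)$ satisfy \eqref{eq:elliptic}, with $V$ as in
Theorem~\ref{thm:main}, and let $\beta\in R_1^+$. Suppose that $u$
vanishes to infinite order at $x_0$ and at $\sigma_\alpha x_0$ for all
$\alpha\in R_1^+\setminus\{\beta\}$. Then it vanishes to infinite order at
$\sigma_\beta x_0$.
\end{lemma}

\begin{proof}
Put $U=w_1^{1/2}u$ and $Y=w_1^{1/2}u\circ\sigma_\beta$. We write
$O(\rho^\infty)$ for a quantity which is $O(\rho^m)$ for every $m$. By
Lemma~\ref{lem:system},
\[
    \Delta_0U=F_1+F_2-c_\beta Y\quad\text{in }B,
\]
where $|F_1|\leq V|U|$, and both $U$ and $F_2$ have norm $O(\rho^\infty)$
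in $L^2(B(x_0,\rho),dw_0)$. By \eqref{eq:holder}, \eqref{eq:sobolev}, and
density, the equation may be tested against any $f\in W_0$ with compact
support in $B$:
\begin{equation}\label{eq:tested}
    \mathcal E_0(U,f)=\int(c_\beta Y-F_1-F_2)\bar f\,dw_0.
\end{equation}

Let $\chi_\rho$ be a smooth function of $|x-x_0|$, with values in $[0,1]$,
equal to $1$ on $B(x_0,\rho)$, supported in $B(x_0,2\rho)$, and such that
$|\nabla\chi_\rho|\leq C/\rho$. As $\chi_\rho$ is $G_0$-invariant,
\[
    \mathcal E_0(\chi_\rho U,\chi_\rho U)
    =\operatorname{Re}\mathcal E_0(U,\chi_\rho^2U)
    +\int|\nabla\chi_\rho|^2|U|^2\,dw_0.
\]
Taking $f=\chi_\rho^2U$ in \eqref{eq:tested}, we obtain
\[
    \mathcal E_0(\chi_\rho U,\chi_\rho U)
    \leq\|V\|_{L^r(B(x_0,2\rho),w_0^\theta dx)}\|\chi_\rho U\|_{X_0^q}^2
    +O(\rho^\infty).
\]
For small $\rho$, the first term on the right is absorbed by means of
\eqref{eq:sobolev}. Hence
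\begin{equation}\label{eq:flat-energy}
    \|\chi_\rho U\|_{W_0}+\|\chi_\rho U\|_{X_0^q}=O(\rho^\infty).
\end{equation}

Next take $f=\chi_\rho^2Y$. Its norms in $W_0$ and $X_0^q$ are
$O(\rho^{-1})$. It is supported in the $G_0$-invariant ball
$B(x_0,2\rho)$, on which $U=\chi_{2\rho}U$. Therefore \eqref{eq:tested},
\eqref{eq:holder}, and \eqref{eq:flat-energy} give
\[
    \int c_\beta\chi_\rho^2|Y|^2\,dw_0
    =\mathcal E_0(\chi_{2\rho}U,f)+\int(F_1+F_2)\bar f\,dw_0
    =O(\rho^\infty).
\]
Since $c_\beta$ is bounded below by a positive constant on $B$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}{\rm(i)}]
If $Gx_0=\{x_0\}$, there is nothing to prove. Otherwise $R_1^+=\{\beta\}$
by \eqref{eq:count}, and Lemma~\ref{lem:forcing} shows that $u$ vanishes
to infinite order at both points of the orbit. Theorem~\ref{thm:main} now
applies.
\end{proof}

\subsection{Eigenfunctions vanishing on a ball}

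When $R_1^+$ has at least two elements, the reflected terms in
\eqref{eq:split} can be made to cancel.

\begin{proof}[Proof of Theorem~\ref{thm:point}{\rm(ii)}]
By \eqref{eq:count} we have $|R_1^+|\geq2$, and in particular $N\geq2$.
Fix $\beta\in R_1^+$ and put $x_1=\sigma_\beta x_0$. Choose
$\varepsilon>0$ so that the closed balls of radius $4\varepsilon$ centered
at the points of $Gx_0$ are pairwise disjoint. Write
$B_j=B(x_0,j\varepsilon)$ and $\Sigma=\partial B(x_1,3\varepsilon)$. Then
$\overline{B_4}$ meets no hyperplane $\alpha^\perp$, $\alpha\in R_1^+$, so
\eqref{eq:split} holds on $B_4$.

Let $\varphi\in C^\infty(\R^N)$ be zero on $\overline{B_1}$ and positive
elsewhere. The set $R_1^+\setminus\{\beta\}$ is nonempty. Hence, for a
large constant $\Lambda>0$, the function
\[
    h=-\frac1{c_\beta}\Bigl(L\varphi
    +\Lambda\sum_{\alpha\in R_1^+\setminus\{\beta\}}c_\alpha\Bigr)
\]
is negative on $\overline{B_3}$. Let
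$\Phi(x)=|x|^{1-\mathbf N/2}K_{\mathbf N/2-1}(|x|)$, where
$K_{\mathbf N/2-1}$ denotes the Macdonald function. Then $\Phi$ is
positive, decays exponentially together with its derivatives, and
satisfies $\Delta_k\Phi=\Phi$ away from the origin.

A partition of unity provides a real function $u_1\in C^\infty(\R^N)$ with
the following properties:
\begin{enumerate}[\rm(a)]
\item on $B_2$ we have $u_1=\varphi$, $u_1\circ\sigma_\beta=h$, and
$u_1\circ\sigma_\alpha=\Lambda$ for $\alpha\in R_1^+\setminus\{\beta\}$;
\item $u_1(x)=|x-x_1|-3\varepsilon$ in a neighborhood of $\Sigma$;
\item $u_1=\Phi$ outside a large ball centered at the origin;
\item $u_1<0$ in $B(x_1,3\varepsilon)$, and $u_1>0$ outside
$\overline{B_1}\cup\overline{B(x_1,3\varepsilon)}$.
\end{enumerate}
Indeed, (a)--(c) prescribe $u_1$ on sets with disjoint closures, and the
prescribed signs agree with (d). By \eqref{eq:split} and the definition of
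$h$, we have $\Delta_ku_1=0$ on $B_2$.

It remains to correct $u_1$ near its nodal sphere $\Sigma$. Choose a real
function $\zeta\in C_c^\infty(\R^N)$ with $\zeta=-\frac12\Delta_ku_1$ on
$\Sigma$, supported in a shell around $\Sigma$ which is contained in
$\{2\varepsilon<|x-x_1|<4\varepsilon\}$ and is so thin that
$|\zeta u_1|<1$. Put
\[
    u=u_1+\zeta u_1^2.
\]
The zero set of $u$ is $\overline{B_1}\cup\Sigma$, and $|\nabla u|=1$ on
$\Sigma$. Since $\zeta=0$ on $\mathcal O(B_2)$, we still have
$\Delta_ku=0$ on $B_2$.

Let $x\in\Sigma$ be regular. The function $\zeta u_1^2$ and its gradient
vanish at $x$. This function also vanishes at every $\sigma_\alpha x$,
because such a point lies either on $\Sigma$ or on the sphere of radius
$3\varepsilon$ around another point of $Gx_0$. Hence
\[
    \Delta_k(\zeta u_1^2)(x)=\Delta(\zeta u_1^2)(x)
    =2\zeta(x)=-\Delta_ku_1(x).
\]
Regular points are dense in $\Sigma$, so $\Delta_ku=0$ on $\Sigma$.

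It follows that $\Delta_ku/u$ extends smoothly across $\Sigma$. This
quotient is zero on $B_2\setminus\overline{B_1}$, and we extend it by zero
to $\overline{B_1}$. By (c), it equals $1$ outside a large ball. Thus
\[
    V=\frac{\Delta_ku}{u}-1
\]
is a real function in $C_c^\infty(\R^N)$. The function $u$ is a nonzero
Schwartz function, it satisfies $(-\Delta_k+V)u=-u$, and it vanishes on
$B_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP}
A.~Benedek, A.-P.~Calder\'on, and R.~Panzone,
\emph{Convolution operators on Banach space valued functions},
Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

\bibitem{Carleman}
T.~Carleman,
\emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux
d\'eriv\'ees partielles \`a deux variables ind\'ependantes},
Ark. Mat. Astr. Fys. \textbf{26B} (1939), no.~17, 1--9.

\bibitem{CLWW}
D.-C.~Chang, J.~Li, C.~Wen, and L.~Wu,
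\emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold},
arXiv:2609.14298.

\bibitem{Dunkl}
C.~F.~Dunkl,
\emph{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{DL}
J.~Dziuba\'nski and R.~\L y\.zwa,
\emph{Poisson representations of Dunkl harmonic functions satisfying a
Carleson condition}, preprint, 2026.

\bibitem{E}
L.~Escauriaza,
\emph{Carleman inequalities and the heat operator},
Duke Math. J. \textbf{104} (2000), 113--127.

\bibitem{EV}
L.~Escauriaza and L.~Vega,
\emph{Carleman inequalities and the heat operator II},
Indiana Univ. Math. J. \textbf{50} (2001), 1149--1169.

\bibitem{GSZ}
X.~Gao, M.~Song, and J.~Zhang,
\emph{Uniform resolvent estimates for the Dunkl Laplacian},
arXiv:2611.12984.

\bibitem{JLR}
E.~Jeong, S.~Lee, and J.~Ryu,
\emph{Unique continuation for the heat operator with potentials in weak
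spaces}, arXiv:2109.10564.

\bibitem{JK}
D.~Jerison and C.~E.~Kenig,
\emph{Unique continuation and absence of positive eigenvalues for
Schr\"odinger operators},
Ann. of Math. (2) \textbf{121} (1985), 463--494.

\bibitem{KT}
M.~Keel and T.~Tao,
\emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KochT}
H.~Koch and D.~Tataru,
\emph{Carleman estimates and unique continuation for second order
parabolic equations with nonsmooth coefficients},
Comm. Partial Differential Equations \textbf{34} (2009), 305--366.

\bibitem{Langen}
L.~Langen,
\emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

\bibitem{R98}
M.~R\"osler,
\emph{Generalized Hermite polynomials and the heat equation for Dunkl
operators}, Comm. Math. Phys. \textbf{192} (1998), 519--542.

\bibitem{R99}
M.~R\"osler,
\emph{Positivity of Dunkl's intertwining operator},
Duke Math. J. \textbf{98} (1999), 445--463.

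\bibitem{RdJ}
M.~R\"osler and M.~de~Jeu,
\emph{Asymptotic analysis for the Dunkl kernel},
J. Approx. Theory \textbf{119} (2002), 110--126.

\bibitem{ZXD}
X.~Zhao, H.~Xu, and Z.~Duan,
\emph{Unique continuation inequalities for the Dunkl--Schr\"odinger
equation via uncertainty principles}, arXiv:2605.18021.

\end{thebibliography}

\end{document}
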